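# Lines of polynomials with alternating Galois group exist in every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arala asked for which $n$ there is a linear family $P-tQ$ of monic integer polynomials of degree $n$, all with Galois group $A_n$. Such families were known for odd $n$, for $n=4$, and when $n-1$ is a square. We prove that they exist for every $n\ge3$, with a closed formula for even $n\ge 6$. Over any field of characteristic $0$, we determine all discriminants of degree $n$ rational functions with geometric monodromy group $A_n$. For even $n\ge6$ we determine the birational type of the variety of alternating pencils with $3$-cycle branching, and show that it is unirational over $\mathbb Q$.

## 1. Introduction

An *alternating line* of degree $n$ is a family $P-tQ$ that has Galois group $A_n$ over $\mathbb Q$ for every integer $t$. Here $P\in\mathbb Z[x]$ is monic of degree $n$, and $Q\in\mathbb Z[x]$ is nonzero of degree less than $n$. Arala [Ar] asked:

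1. For which $n\ge 3$ does an alternating line exist?
2. Can such lines be classified?

### Previous results

For odd $n$, Mestre [Me] (see also [Se, §9.3]) constructed a pencil through a general polynomial of degree $n$ along which the discriminant is constant modulo squares. Building on this, Arala [Ar] proved the following.

- Alternating lines exist for odd $n$, and for even $n$ such that $n-1$ is a square.
- For the other even $n$, they exist over a quadratic field depending on $n$.
- Quartic alternating lines exist over $\mathbb Q$ and can be classified, but none has group $A_4$ over $\overline{\mathbb Q}(T)$. He also determined the quadratic fields over which this stronger property can be achieved.

To my knowledge, these are the best results to date. They leave Question 1 open for $n=6,8,12,14,\dots$, including every multiple of $4$ larger than $4$.

### New results

We answer Question 1 completely.

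**Theorem 1.** *An alternating line of degree $n$ exists for every $n\ge3$.*

*Explicitly, let $n\ge6$ be even, put $N=n-4$ and $c=3(-1)^{n/2}$, and let $s>n$ be a prime. Define*
$$
\begin{aligned}
P&=(x^N-c)\Big((N-3)^2x^4+6(N-3)(N+1)s\,x^2-3(N+1)^2s^2\Big)-12Nc\,(x^2+s)^2,\\
Q&=x(x^N-c).
\end{aligned}
$$
*Then $P-TQ$ has Galois group $A_n$ over both $\mathbb Q(T)$ and $\overline{\mathbb Q}(T)$.*

One obtains an alternating line from this pencil by rescaling and restricting $T$ to an arithmetic progression. In the first two open degrees the formula gives
$$x^6-51x^4-693x^2-441-T(x^3+3x),$$
$$x^8+330x^6-9222x^4-4158x^2+9801-T(x^5-3x).$$

Now let $K$ be any field of characteristic $0$. Let $V_n$ be the space of polynomials of degree at most $n$, regarded as binary forms of degree $n$. A *pencil* is a two-dimensional subspace $\Lambda=\langle P,Q\rangle\subset V_n$ with no common root on $\mathbb P^1$. Its members correspond to the fibres of the degree $n$ map $P/Q$.

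The *arithmetic* and *geometric groups* of $\Lambda$ are the Galois groups of $P-TQ$ over $K(T)$ and $\overline K(T)$. If the geometric group lies in $A_n$, then
$$\operatorname{disc}(P-TQ)=\delta(\Lambda)\,S(T)^2,\qquad \delta(\Lambda)\in K^\times,\quad S\in K[T].$$
We regard $\delta(\Lambda)$ as a class in $K^\times/K^{\times2}$ and call it the *discriminant* of $\Lambda$. It is the discriminant class of every separable member defined over $K$. Both groups equal $A_n$ exactly when the geometric group is $A_n$ and $\delta(\Lambda)=1$. These are Arala's *strong* alternating lines.

**Theorem 2.** *Let $n\ge3$ and $\delta\in K^\times$. If $n\neq4$, there is a pencil of degree $n$ over $K$ with geometric group $A_n$ and discriminant $\delta$. If $n=4$, there is one if and only if $-\delta=y^2+2z^2$ for some $y,z\in K$.*

In particular, strong alternating lines exist over $\mathbb Q$ if and only if $n\ne4$.

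We turn to Question 2. Let $n\ge5$, let $e=2h+1$ with $3\le e\le n$, and put $m=n-e$. Let $\mathcal H_{n,e}\subset \mathrm{Gr}(2,V_n)$ be the variety of pencils whose branch cycles are one $e$-cycle and $n-h-1$ three-cycles. It has dimension $n-h$. The dimension $n-1$ of $\mathcal H_{n,3}$ is the largest possible for a family of pencils with geometric group $A_n$.

Define the double cover
$$\mathcal H^\delta_{n,e}=\{(\Lambda,S):\ \Lambda\in\mathcal H_{n,e},\ S\text{ a form of degree }n-1\text{ on }\Lambda,\ S^2=\delta\operatorname{disc}|_\Lambda\}.$$
A point $\Lambda\in\mathcal H_{n,e}(K)$ lifts to $\mathcal H^\delta_{n,e}(K)$ exactly when $\delta(\Lambda)=\delta$. Finally, let $D_m^\varepsilon$ be the hypersurface $y^2=\varepsilon\operatorname{disc}(G)$, where $G$ ranges over monic polynomials of degree $m$.

**Theorem 3.** *Suppose that $m\ge2$, and that $n$ is even or $e\ge5$. Then $\mathcal H_{n,e}^\delta$ is $K$-birational to*
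$$D_m^\varepsilon\times\mathbb A^{h+1},\qquad \varepsilon=(-1)^he\,\delta .$$
*It is $K$-unirational, and it is $K$-rational if $m\le3$. In particular, for even $n\ge6$ the strong alternating lines over $\mathbb Q$ are Zariski dense in $\mathcal H_{n,3}$.*

This answers Question 2 birationally for these ramification types. We do not classify the other types, such as those involving double transpositions. If $\varepsilon$ is a square, then $D^\varepsilon_m=\mathbb A^m/A_m$. Its rationality is Noether's problem for $A_m$, the subject of the recent preprint [No]. Nothing here depends on that preprint.

Arala's motivation was to bound from below the number $\mathcal N_n(H)$ of monic integer polynomials of degree $n$ with coefficients in $[-H,H]$ and Galois group $A_n$. The best general bound I know is that of Bary-Soroker, Ben-Porath and Matei [BBM, Theorem 1.2]:
$$\mathcal N_n(H)\gg H^{k},\qquad k=\tfrac12\lfloor (n+1)/2\rfloor .$$
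Our pencils recover this bound and improve it for infinitely many $n$.

**Corollary 4.** *For $n\ge5$ we have $\mathcal N_n(H)\gg_n H^k$ as $H\to\infty$. If $n$ or $n-1$ is an odd square, then $\mathcal N_n(H)\gg_n H^{k+1/2}$.*

### Method

The idea of making $P'Q-PQ'$ a square by linear algebra is Mestre's. He prescribes an unramified fibre. This gives a skew-symmetric $n\times n$ linear system, which for a general fibre has a nonzero solution only when $n$ is odd.

We prescribe a *ramified* fibre instead, consisting of a triple point and the $n-3$ roots of a polynomial $G$. The linear system is then underdetermined in every degree. The discriminant of the resulting pencil is $-3\operatorname{disc}G$, which is arbitrary once $n\ge5$.

## 2. Preliminaries

The geometric group of a pencil is transitive and is normal in the arithmetic group. It is generated by the branch cycles, which have product $1$. Their cycle types are the ramification types of the fibres, and their indices sum to $2n-2$. (The index of a permutation is $n$ minus its number of cycles.)

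We use two classical facts (see [Se, §4.4]). A primitive group containing a $3$-cycle contains $A_n$ (Jordan). A transitive group generated by $3$-cycles is $A_n$.

Call a pencil *odd* if all its ramification indices are odd. Equivalently, $(P/Q)'$ is a constant times a square. The geometric group of an odd pencil lies in $A_n$.

**Lemma 2.1.** *Let $\Lambda=\langle P,G\rangle$ be an odd pencil of degree $n$, where $G$ is monic and separable of degree $m=n-e$, and $e=2h+1$. Then*
$$\delta(\Lambda)=(-1)^he\operatorname{disc}G,$$
*with the convention that $\operatorname{disc}G=1$ if $m\le1$.*

*Proof.* Take $P$ monic of degree $n$, and expand the roots of $P-TG$ as Puiseux series in $1/T$. Then $m$ roots tend to the roots of $G$. The other $e$ roots are asymptotic to the roots of $x^e-T$, whose product is $T$. So the leading term of the product of squared differences is
$$\operatorname{disc}(G)\cdot T^{2m}\cdot\operatorname{disc}(x^e-T)=(-1)^he^e\operatorname{disc}(G)\,T^{2m+e-1}.$$
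Its coefficient represents $\delta(\Lambda)$. ∎

The next lemma is a version of the congruence argument in [Ar, §3].

**Lemma 2.2.** *Let $P_0\in\mathbb Z[x]$ be monic of degree $n\geq 3$ with Galois group $A_n$. There is an integer $M\ge1$ such that every monic $P\in\mathbb Z[x]$ of degree $n$ with square discriminant and $P\equiv P_0\pmod M$ has Galois group $A_n$.*

*Consequently, a pencil over $\mathbb Q$ with arithmetic group $A_n$ gives an alternating line.*

*Proof.* For each cycle type in $A_n$, Chebotarev's theorem gives a prime modulo which $P_0$ is separable with that factorisation type. Let $M$ be the product of these primes. Then $P$ is separable, and by Dedekind's theorem its group $\Gamma\le A_n$ contains every even cycle type. This settles $n=3$.

For even $n$, the types $(n-1,1)$ and $(n-2,2)$ make $\Gamma$ doubly transitive. For odd $n\ge5$, the $n$-cycle makes $\Gamma$ transitive, so a block of size greater than $1$ has size at least $3$. Such a block through a fixed point of an $(n-2)$-cycle is stable under that cycle and contains a moved point. It therefore has at least $n-1$ elements, so $\Gamma$ is primitive. In both cases Jordan's theorem gives $\Gamma=A_n$.

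For the last assertion, Hilbert's irreducibility theorem gives a monic member $P_0$ of degree $n$ with group $A_n$. Let $Q_0\ne 0$ be a member of smaller degree. After rescaling $x$ and the two polynomials, both are integral and $P_0$ is still monic. Then $P_0-tMQ_0$ is an alternating line. ∎

For a monic polynomial $G$, put
$$W_d(G)=\{R\in V_d:\ G\mid G''R-2G'R'\}.$$
At a simple root $\alpha$ of $G$ we have
$$\frac RG=\frac{\lambda}{x-\alpha}+\mu+O(x-\alpha),\qquad \lambda=\frac{R(\alpha)}{G'(\alpha)},\quad \mu=\frac{(2G'R'-G''R)(\alpha)}{2G'(\alpha)^2}.$$
So for separable $G$, the divisibility condition says that the constant term $\mu$ vanishes at every root of $G$.

**Lemma 2.3** (after Mestre). *Let $G$ be monic and separable.*

(a) *If $R_1,R_2\in W_d(G)$, then $R_1R_2/G^2=(P/G)'$ for some $P\in K[x]$. If $R_1=R_2$ is coprime to $G$, then so is $P$.*

(b) *If $R\in V_d$ is coprime to $G$ and $R^2/G^2$ is the derivative of a rational function, then $R\in W_d(G)$.*

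*Proof.* In (a), the polar part at a root $\alpha$ is $\lambda_1\lambda_2/(x-\alpha)^2$, and we integrate the partial fraction expansion. In (b), the residue $2\lambda\mu$ at $\alpha$ vanishes and $\lambda\ne0$. ∎

## 3. The explicit pencils

Let $N\ge2$ be even and $c\neq0$. For $k\in\mathbb Z$ put
$$w=\frac{2Nc}{x^N-c},\qquad a_k=N-1-2k,\qquad \psi_k=x^k(a_k+w).$$
Each $a_k$ is odd, hence nonzero. Direct differentiation gives $xw'=-Nw-w^2/2$. If $j=k+l+1\ne0$, then $a_k+a_l=2N-2j$, and so
$$\Big(x^j\Big(\frac{a_ka_l}{j}-2w\Big)\Big)'=x^{j-1}\big(a_ka_l+(2N-2j)w+w^2\big)=\psi_k\psi_l.\tag{1}$$

**Proof of Theorem 1.** Let $n\ge6$ be even, and let $N,c,s,P,Q$ be as in the statement. Then
$$\frac PQ=x^3\big(a_1^2-6w\big)+6sx\big(a_1a_{-1}-2w\big)-\frac{3s^2}{x}\big(a_{-1}^2+2w\big).$$
By (1),
$$(P/Q)'=3(\psi_1+s\psi_{-1})^2 .$$

We have $P(0)=3c(N-1)^2s^2\ne0$. If $\alpha^N=c$, then $P(\alpha)=-12Nc(\alpha^2+s)^2$, which is nonzero because $|\alpha|^2\le3<s$. So $P$ and $Q$ are coprime, of degrees $n$ and $n-3$, and they span an odd pencil. Its branch cycle at $T=\infty$ is a $3$-cycle.

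Modulo squares,
$$\operatorname{disc}Q\equiv\operatorname{disc}(x^N-c)\equiv-(-1)^{N/2}c=-3.$$
By Lemma 2.1, the pencil has discriminant $(-3)(-3)\equiv1$. Hence its arithmetic group $\Gamma$ lies in $A_n$.

Now reduce modulo $s$, which does not divide $6N(N-3)$:
$$P-TQ\equiv x\Big[x^3\big((N-3)^2(x^N-c)-12Nc\big)-T(x^N-c)\Big].$$
The bracket is linear in $T$ with coprime coefficients in $\mathbb F_s[x]$, so it is irreducible over $\mathbb F_s(T)$. It has degree $n-1<s$, so it is separable, and it does not vanish at $x=0$.

Thus the reduction is separable of degree $n$. A decomposition group at the prime $(s)$ of $\mathbb Z[T]$ therefore fixes one root and is transitive on the others. So $\Gamma$ is doubly transitive, and $\Gamma=A_n$ by Jordan's theorem. The geometric group is a normal subgroup containing a $3$-cycle, so it is also $A_n$.

Lemma 2.2 now gives an alternating line for every even $n\geq6$. The cases of odd $n$ and $n=4$ are in [Ar]; the odd case also follows from Theorem 2. ∎

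## 4. Pencils with a prescribed ramified fibre

Let $n\ge5$, let $3\le e=2h+1\le n$, and put $m=n-e$ and $r=n-h$. Varieties in this section are defined over $\mathbb Q$, and "irreducible" means geometrically irreducible. We repeatedly use that, in characteristic $0$, a generically injective map between irreducible varieties of equal dimension is birational.

Let $\mathcal H^\infty_{n,e}\subset\mathcal H_{n,e}$ consist of the pencils with ramification index $e$ at $x=\infty$. We need three known facts.

**(H1)** *The pencils with at most $j$ branch points form a set of dimension at most $j$.* By Riemann's existence theorem, there are finitely many covers of degree $n$ with a given branch locus. Choosing a coordinate on the source adds three parameters, and passing to the pencil removes three.

**(H2)** *The varieties $\mathcal H_{n,e}$ and $\mathcal H_{n,e}^\infty$ are irreducible, of dimensions $r$ and $r-1$.* The main theorem of Liu and Osserman [LO] concerns genus $0$ covers of $\mathbb P^1$ with labelled branch points, each branch cycle being a single cycle of prescribed length. It states that their Hurwitz space is irreducible. Choosing a source coordinate gives a bundle over this space with fibre $\mathrm{PGL}_2$. If the first ramification point must be $\infty$, the fibre is the affine group instead. These two irreducible spaces map onto $\mathcal H_{n,e}$ and $\mathcal H^\infty_{n,e}$ with three-dimensional fibres.

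**(H3)** *Every pencil in $\mathcal H_{n,e}$ has geometric group $A_n$.* By the product relation, this transitive group is generated by its $3$-cycles.

A pencil in $\mathcal H_{n,e}^\infty$ has a unique monic member $G$ of degree less than $n$, and $G$ is separable of degree $m$. We identify the space of monic polynomials of degree $m$ with $\mathbb A^m$.

**Proposition 4.1.** *For general $G\in\mathbb A^m$ we have $\dim W_{m+h}(G)=h+1$. The rule*
$$(G,[R])\longmapsto\Big\langle\, G\!\int\!\frac{R^2}{G^2}\,dx,\ G\Big\rangle,\qquad [R]\in\mathbb P(W_{m+h}(G)),$$
*defines a birational map onto $\mathcal H_{n,e}^\infty$. Thus $\mathcal H^\infty_{n,e}$ is $\mathbb Q$-birational to $\mathbb A^m\times\mathbb A^h$, with first coordinate $G$.*

*Proof.* The space $W_{m+h}(G)$ is cut out by $m$ linear equations in $m+h+1$ unknowns, so it has dimension at least $h+1$. Call an element $R$ *good* if it has degree $m+h$ and is coprime to $G$.

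*Step 1: for some separable $G$, the dimension is $h+1$ and a good $R$ exists.*

If $m=0$, take $G=1$ and $R=x^h$. If $m=1$, take $G=x$ and $R=x^{h+1}+1$; the only condition is $R'(0)=0$.

Let $m\ge2$. Put $N=2\lfloor m/2\rfloor$ and $G=x^{m-N}(x^N-1)$, and use the notation of §3 with $c=1$. At an $N$-th root of unity $\alpha$,
$$x^kw=\frac{2\alpha^{k+1}}{x-\alpha}-a_k\alpha^k+O(x-\alpha).$$
In particular, every $\psi_k$ has constant term $0$ at $\alpha$.

Each $R/G$ with $R\in V_{m+h}$ can be written uniquely as
$$L+\sum_{k=0}^{N-1}b_kx^kw,$$
where $L$ is a linear combination of the $x^j$ with $N-m\le j\le h$. The conditions at the roots of unity read $\sum_k a_kb_k\alpha^k=L(\alpha)$. Since $a_k\neq0$, they determine the $b_k$ uniquely from $L$. Their solution space therefore has dimension $h+1+(m-N)$.

If $m$ is odd, there is one further condition, at $x=0$. It is independent of the others, because $\psi_0(0)=-N-1\ne0$. So the dimension is $h+1$ in both cases.

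Now take $R/G=\psi_h+2(m-N)\psi_{-1}$. Its residue at $\alpha$ is $2\alpha^{h+1}+4(m-N)\neq0$, and it is asymptotic to $a_hx^h$ at infinity. If $m$ is odd, its expansion at $0$ is $2(1-N)/x+O(x)$. So $R$ lies in $W_{m+h}(G)$ and is good.

*Step 2: the map is defined and injective.*

Let $Y$ be the set of pairs $(G,[R])$ with $G$ separable, $\dim W_{m+h}(G)=h+1$, and $R$ good. By Step 1, $Y$ is a nonempty open subset of the projectivisation of a vector bundle over an open subset of $\mathbb A^m$. It is irreducible of dimension $m+h=r-1$.

By Lemma 2.3(a), each point of $Y$ gives an odd pencil $\langle P,G\rangle$ of degree $m+2h+1=n$. Its fibre through $\infty$ has type $(e,1,\dots,1)$. The pencil determines $G$, and it determines $[R]$ through $P'G-PG'=R^2$. So the map is injective.

*Step 3: a general point of $Y$ maps into $\mathcal H_{n,e}^\infty$.*

The fibre through $\infty$ has index $2h$, and every other branch cycle has even index. So there are at most $1+(n-1-h)=r$ branch points. Since the pencil is odd, equality holds exactly when all the other branch cycles are $3$-cycles.

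Suppose that a general point of $Y$ gave at most $r-1$ branch points. Apply the substitutions $x\mapsto1/(x-a)$, with $a$ varying. A pencil has only finitely many ramification points, so we would obtain an $r$-dimensional family of pencils with at most $r-1$ branch points. This contradicts (H1).

The proposition now follows from (H2). ∎

For $m\ge2$ and $\varepsilon\in K^\times$, consider the polynomials
$$G=\big((x-u)^2-\varepsilon v^2\big)\prod_{i=1}^{m-2}(x-t_i).\tag{2}$$
The map $(u,v,t)\mapsto G$ is dominant, and $\varepsilon\operatorname{disc}G$ is a square in $K[u,v,t]$. Hence the $G\in\mathbb A^m(K)$ with discriminant class $\varepsilon$ are Zariski dense. Take $\varepsilon=(-1)^he\delta$ and apply Proposition 4.1 and Lemma 2.1. This gives:

**Corollary 4.2.** *If $m\ge2$, then for every $\delta\in K^\times$ the pencils over $K$ of discriminant $\delta$ are Zariski dense in $\mathcal H^\infty_{n,e}$.*

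## 5. Proof of Theorem 2

**The case $n\ge5$.** Apply Corollary 4.2 with $e=3$, together with (H3).

**The case $n=3$.** Put $d=-3\delta$. Over $\overline K$, the pencil $\langle x^3+3dx,\ 3x^2+d\rangle$ is spanned by $(x\pm\sqrt d)^3$, so its geometric group is $A_3$. Its discriminant is $\operatorname{disc}(x^3+3dx)=-108d^3\equiv\delta$.

**The case $n=4$.** The case division and the residue computation below follow [Ar, §5].

Suppose that the geometric group is $A_4$. Every nontrivial element of $A_4$ has index $2$, so there are three branch cycles. Their images generate the quotient of $A_4$ of order $3$ and have product $1$. Hence either two or three of them are $3$-cycles.

If all three are $3$-cycles, one of the three ramification points is defined over an extension $K'/K$ of odd degree. Move it to $\infty$. Lemma 2.1 gives $\delta(\Lambda)=-3$ over $K'$, and hence over $K$. Since $3=1^2+2\cdot1^2$, the stated condition holds.

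Otherwise there is a unique fibre of type $(2,2)$, and it is defined over $K$. After a change of coordinate over $K$, it is $(x^2-d)^2$ with $d\in K^\times$. After scaling, the map $f$ having this fibre as its polar divisor satisfies
$$f'=\frac{B^2}{(x^2-d)^3},\qquad B=b_2x^2+b_1x+b_0\in K[x],\qquad B(\pm\sqrt d)\neq0.$$
The residue of the right side at $\rho=\pm\sqrt d$ is
$$\frac{3b_2^2d^2-2b_0b_2d+3b_0^2-b_1^2d}{16\rho^5}.$$
It vanishes if and only if
$$b_1^2d=(b_2d+b_0)^2+2(b_2d-b_0)^2.\tag{3}$$
If $b_1\neq0$, then (3) shows that $y^2+2z^2$ represents $d$. If $b_1=0$, this form is isotropic, so again it represents $d$.

We claim that $\delta(\Lambda)=-d$. Near $\rho$ we have $f\sim\kappa_\rho/(x-\rho)^2$, where $\kappa_\rho=-B(\rho)^2/(16\rho^3)$. As $T\to\infty$, the product of squared differences of the four solutions of $f(x)=T$ is therefore asymptotic to
$$(4d)^4\cdot\frac{4\kappa_{\rho}}T\cdot\frac{4\kappa_{-\rho}}T,\qquad\text{where}\qquad \kappa_\rho\kappa_{-\rho}=-\frac{\big(B(\rho)B(-\rho)\big)^2}{256\,d^3}.$$
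This proves the claim, and hence the necessity of the condition.

Conversely, suppose that $d=-\delta=y^2+2z^2$. This smooth conic has infinitely many $K$-points, so we may assume $z\ne0$. Define $B$ by
$$b_1=1,\qquad b_2d+b_0=y,\qquad b_2d-b_0=z.$$
Then (3) holds, and $B(\sqrt d)B(-\sqrt d)=y^2-d=-2z^2\neq0$. So $B^2/(x^2-d)^3$ has a primitive $f\in K(x)$ of degree $4$, with two double poles. All its other ramification indices are odd, so the remaining two branch cycles are $3$-cycles. The geometric group is a transitive subgroup of $A_4$ containing a $3$-cycle, so it is $A_4$. By the claim, the discriminant is $-d=\delta$. ∎

## 6. Proof of Theorem 3

Let $\Lambda$ be the generic pencil of $\mathcal H_{n,e}$. The function field of $\mathcal H^\delta_{n,e}$ is obtained from that of $\mathcal H_{n,e}$ by adjoining $\sqrt{\delta\cdot\delta(\Lambda)}$. It therefore suffices to give a birational map
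$$\mathcal H_{n,e}\dashrightarrow\mathbb A^m\times\mathbb A^{h+1}$$
under which $\delta(\Lambda)$ becomes $(-1)^he\operatorname{disc}G$, where $G$ is the first coordinate.

### The case $e\geq5$

The point of ramification index $e$ is unique. Recording its position and moving it to $\infty$ shows that $\mathcal H_{n,e}$ is birational to $\mathcal H_{n,e}^\infty\times\mathbb A^1$, compatibly with discriminants. Proposition 4.1 and Lemma 2.1 give the required map.

### The case $e=3$, $n$ even

Here no ramification point is distinguished. We show that a general member of a general pencil lies on a one-parameter family of odd pencils, exactly one of which is ramified at $\infty$.

Write $\mathcal H=\mathcal H_{n,3}$, $\mathcal H^\infty=\mathcal H^\infty_{n,3}$ and $U(P)=W_{n-1}(P)$. For $\Lambda=\langle P,Q\rangle\in\mathcal H$, the polynomial $P'Q-PQ'$ is a constant times $R_\Lambda^2$, with $R_\Lambda\in V_{n-1}$. The roots of $R_\Lambda$ on $\mathbb P^1$ are the ramification points.

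We use the following invariance property. Let $\gamma x=(ax+b)/(cx+d)$ act on $V_n$ and $V_{n-1}$ as on binary forms. It replaces $\psi=R/P$ by $(cx+d)^{-1}\psi(\gamma x)$. Suppose that $\psi=\lambda/(x-\beta)+O(x-\beta)$ near $\beta$, and that $\gamma^{-1}\beta$ is finite. Then the transform of $\psi$ is
$$\frac{\lambda}{ax+b-\beta(cx+d)}+O(x-\gamma^{-1}\beta).\tag{4}$$
So the vanishing of the constant term at a simple root of $P$ is preserved.

Let
$$I=\{(\Lambda,P):\ \Lambda\in\mathcal H,\ P\in\Lambda\text{ monic of degree }n\}.$$
This is an affine line bundle over $\mathcal H$, so it is irreducible of dimension $n$.

**Step 1: the set $I^\circ\subset I$ on which $P$ is separable and $\dim U(P)=2$ is open and dense.**

Suppose that $P$ is separable, with roots $\beta_i$. Writing $R/P=\sum\lambda_i/(x-\beta_i)$ identifies $U(P)$ with the kernel of the skew-symmetric matrix with off-diagonal entries $1/(\beta_i-\beta_j)$. Since $n$ is even, $\dim U(P)$ is even. Lemma 2.3(b) gives $R_\Lambda\in U(P)$, so $\dim U(P)\ge2$.

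The function $\dim U(P)$ is upper semicontinuous on all monic $P$ of degree $n$, separable or not. So it suffices to find one point of $I$ with $\dim U(P)\le2$.

By Proposition 4.1, some pencil in $\mathcal H^\infty$ has a member $G$ of degree $n-3$ with $G(0)\ne0$ and $\dim W_{n-2}(G)=2$. Substituting $x\mapsto1/x$ gives a pencil in $\mathcal H$ containing
$$P=x^nG(1/x)/G(0),$$
which has a triple root at $0$. For $R\in U(P)$, the coefficient of $x$ in $P''R-2P'R'$ must vanish. This coefficient is a nonzero multiple of $R(0)$, so $R(0)=0$. Thus $x^{n-1}R(1/x)$ has degree at most $n-2$, and by (4) it lies in $W_{n-2}(G)$. Hence $\dim U(P)\le2$.

**Step 2: $I^\circ$ is birationally a $\mathbb P^1$-bundle.**

Let $X$ be the closure of the image of $I^\circ$ inside the variety of monic separable $P$ with $\dim U(P)=2$. Then $X$ is irreducible, and the spaces $U(P)$ form a vector bundle $U$ of rank two on $X$. The map
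$$I^\circ\to\mathbb P(U),\qquad(\Lambda,P)\mapsto(P,[R_\Lambda])$$
is injective, because $\Lambda=\langle P,\ P\int R_\Lambda^2/P^2\,dx\rangle$.

Conversely, by Lemma 2.3(a), the same formula attaches an odd pencil to every $(P,[R])\in\mathbb P(U)$ with $R$ coprime to $P$. This pencil lies in $\mathcal H$ exactly when it has the maximal possible number $n-1$ of branch points, which is an open condition. So $I^\circ$ maps bijectively onto a dense open subset of $\mathbb P(U)$. In particular, $\dim X=n-1$.

**Step 3: $\mathcal H$ is birational to $X$, with $\delta(\Lambda)$ corresponding to $\operatorname{disc}P$.**

Both $I^\circ$ and $X$ are stable under translations of $x$. Hence $X\cong X_0\times\mathbb A^1$, where $X_0\subset X$ is defined by the vanishing of the coefficient of $x^{n-1}$.

Let $I_0$ be the part of $I^\circ$ over $X_0$. It is nonempty, and by Step 2 it is birational to $X_0\times\mathbb P^1$, hence to $X$. This identification preserves $\operatorname{disc}P$, which is translation invariant.

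A pencil unramified at $\infty$ contains a polynomial of degree exactly $n-1$. It therefore has exactly one monic member of degree $n$ with no $x^{n-1}$ term. Such pencils occur in $I_0$, as one sees by translating a general point of $I^\circ$. So $I_0\to\mathcal H$ is generically injective. Both sides have dimension $n-1$, so the map is birational. Finally, $\delta(\Lambda)=\operatorname{disc}P$ modulo squares on $I_0$.

**Step 4: $X$ is birational to $\mathcal H^\infty\times\mathbb A^1$, with $\operatorname{disc}P$ corresponding to $\delta(\Lambda)$.**

Let $I^\infty$ be the part of $I$ over $\mathcal H^\infty$. It is irreducible of dimension $n-1$, and birational to $\mathcal H^\infty\times\mathbb A^1$. Let $J$ be its open subset consisting of the points of $I^\circ$ with $U(P)\not\subset V_{n-2}$.

On $J$, the polynomial $R_\Lambda$ spans the one-dimensional space $U(P)\cap V_{n-2}$. So $P$ determines $\Lambda$, and $J\to X$ is injective. Since the dimensions agree, it remains only to show that $J$ is nonempty.

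Choose $P$ in the image of $I^\circ$. By Step 2, a general $R\in U(P)$ equals $R_\Lambda$ for some $(\Lambda,P)\in I^\circ$. Since $\dim U(P)=2$, a general $R$ also has a root $x_0\in\mathbb P^1$ that is not a common root of $U(P)$. Move $x_0$ to $\infty$. As $x_0$ is not a root of $P$, the transform of $P$ is again separable of degree $n$. By (4), the space $U(P)$ transforms along with it. After making the transform monic, we obtain a point of $J$.

Combine Steps 3 and 4 with Proposition 4.1 and Lemma 2.1. We obtain a birational map from $\mathcal H$ to $\mathbb A^{n-3}\times\mathbb A^2$ under which $\delta(\Lambda)$ becomes $-3\operatorname{disc}G$, as required.

### Unirationality and rationality

For $m\geq2$ the generic discriminant is not a square over $\overline K$, so $D_m^\varepsilon$ is geometrically irreducible. The family (2) gives a dominant map $\mathbb A^m\to D^\varepsilon_m$ over $K$. This proves unirationality, and hence the density of $K$-points.

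For $m=2$, the equation $y^2=\varepsilon(a^2-4b)$ is linear in $b$. For $m=3$, translation splits off a factor $\mathbb A^1$ and leaves $y^2=-\varepsilon(4p^3+27q^2)$. After substituting $y=up$, $q=vp$ and dividing by $p^2$, this is linear in $p$. So $D_2^\varepsilon$ and $D_3^\varepsilon$ are $K$-rational. ∎

## 7. Proof of Corollary 4

Take $m=0$ if $n$ is an odd square, and $m=1$ if $n-1$ is an odd square. Otherwise take $m=2$ for odd $n$ and $m=3$ for even $n$. Put $e=n-m=2h+1$. (The case $m=0$ is the classical device, going back to Hilbert, of making the derivative a constant times a square.)

There is a pencil in $\mathcal H^\infty_{n,e}(\mathbb Q)$ of discriminant $1$. For $m\ge2$ this is Corollary 4.2. For $m\le1$ it follows from Proposition 4.1 and Lemma 2.1, because $e$ is then an odd square and $h$ is even.

By Hilbert's irreducibility theorem, after rescaling $x$ we may write this pencil as $\langle P_0,G\rangle$. Here $P_0\in\mathbb Z[x]$ is monic with group $A_n$, and $G$ is monic of degree $m$. Then $(P_0/G)'=eR_0^2/G^2$ for some $R_0\in W_{m+h}(G)$ that is monic of degree $m+h$.

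Choose linearly independent $R_1,\dots,R_h\in W_{m+h}(G)$ of smaller degree, with rational coefficients. For $b\in\mathbb Z^h$ put $R_b=R_0+\sum b_iR_i$. Apply Lemma 2.3(a) to the products $R_iR_j$. This gives monic polynomials $P_b$ of degree $n$ with
$$(P_b/G)'=eR_b^2/G^2.$$
Their coefficients are rational polynomials of degree at most $2$ in $b$, and $P_b=P_0$ at $b=0$.

For $b$ outside finitely many hyperplanes, $R_b$ is coprime to $G$. Then $P_b-tG$ has square discriminant for every rational $t$, by Lemma 2.1.

Restrict $t$ and all $b_i$ to multiples of a sufficiently divisible fixed integer. Then $P_b-tG$ is integral and congruent to $P_0$ modulo the integer $M$ of Lemma 2.2, so it has Galois group $A_n$. This polynomial determines the monic polynomial $R_b$, and hence $b$ and $t$.

Let $|b_i|\le\eta H^{1/2}$ and $|t|\le\eta H$, with $\eta>0$ small and fixed. We obtain
$$\mathcal N_n(H)\gg H^{h/2+1}=H^{(n+3-m)/4}.$$
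The exponent is $k+\frac12$ for $m\le1$, and $k$ otherwise. ∎

## References

[Ar] N. Arala, *Lines of polynomials with alternating Galois group*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 26 (2025), 1155–1185. Statements and section numbers are quoted from arXiv:2205.01502.

[BBM] L. Bary-Soroker, O. Ben-Porath and V. Matei, *Probabilistic Galois theory – the square discriminant case*, arXiv:2207.12493.

[LO] F. Liu and B. Osserman, *The irreducibility of certain pure-cycle Hurwitz spaces*, Amer. J. Math. 130 (2008), 1687–1708.

[Me] J.-F. Mestre, *Extensions régulières de $\mathbb Q(T)$ de groupe de Galois $\tilde A_n$*, J. Algebra 131 (1990), 483–495.

[No] *Noether's problem for alternating groups*, preprint, arXiv:2612.15264.

[Se] J.-P. Serre, *Topics in Galois Theory*, 2nd ed., A K Peters.
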